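\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage[margin=1.1in]{geometry}

\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbT}{{\mathbb{T}}}
\newcommand{\calI}{{\mathcal I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ffi}{\varphi}
\newcommand{\cea}{c_e^*(A)}
\newcommand{\dea}{D_e(A)}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[A Short Proof of Sharp Front Speed-up Asymptotics]
{A Short Proof of the Sharp Asymptotics for KPP Pulsating Front Speed-up by Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zlato\v s's formula for the limit of $c^*(A)/A$ as $A\to\infty$, where $c^*(A)$ is the minimal speed of KPP pulsating fronts in a periodic incompressible flow of amplitude $A$. We select one principal eigenfunction for each $A$ by the intermediate value theorem and take a weak limit. The limiting eigenvalue problem on which earlier proofs rest is not needed.
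\end{abstract}

\maketitle

\section{Introduction} \label{S1}

This note concerns the speed of reaction fronts carried by a strong periodic flow. The model is the equation
\begin{equation}\label{1.1}
T_t+Au\cdot\nabla T=\Delta T+f(T)
\end{equation}
for $T(t,x)\in[0,1]$ and $x\in\bbR^n$, where $A>0$ is the amplitude of the flow. We assume that for some $\eps>0$ the reaction satisfies the KPP conditions \cite{KPP}
\begin{equation}\label{1.2}
\begin{gathered}
f\in C^{1,\eps}([0,1]),\qquad f(0)=f(1)=0,\qquad \text{$f$ is non-increasing on $(1-\eps,1)$},\\
0<f(s)\le f'(0)s\quad\text{for $0<s<1$},
\end{gathered}
\end{equation}
and that the vector field $u$, defined on $\bbT^n=\bbR^n/\mathbb Z^n$, satisfies
\begin{equation}\label{1.3}
u\in C^{1,\eps}(\bbT^n),\qquad \nabla\cdot u=0,\qquad \int_{\bbT^n}u\,dx=0.
\end{equation}

Fix a unit vector $e\in\bbR^n$. A solution $T(t,x)=U(x\cdot e-ct,x)$ of \eqref{1.1} is a {\it pulsating front} with speed $c$ if $U$ is 1-periodic in its second argument and $U(s,\cdot)$ converges uniformly to $1$ as $s\to-\infty$ and to $0$ as $s\to\infty$. The speeds of such fronts form a half-line $[\cea,\infty)$, whose endpoint is the {\it minimal front speed} \cite{BH,BHN-1}.

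How fast $\cea$ grows with $A$ depends on the geometry of $u$. The growth is never faster than linear \cite{BHN-2}. It is linear along shear flows and percolating flows \cite{B,CKOR,Heinze}, and much slower for two-dimensional cellular flows \cite{NR}. Berestycki, Hamel, and Nadirashvili \cite{BHN-2} bounded the lower and upper limits of $\cea/A$ in terms of the space of {\it first integrals}
\[
\calI\equiv\big\{w\in H^1(\bbT^n;\bbR)\,\big|\,u\cdot\nabla w=0\text{ a.e.}\big\},
\]
and Heinze \cite{Heinze} found the limit for shear flows. The general case was settled by Zlato\v s \cite[Theorem 1.1]{Z}, and our purpose is to give a simpler proof of his result. In its statement, and everywhere below, a quotient $0/0$ is read as $0$.

\begin{theorem}\label{T.1.1}
Assume \eqref{1.2} and \eqref{1.3}, and let $|e|=1$. Then the following limit exists and
\begin{equation}\label{1.4}
\lim_{A\to\infty}\frac{\cea}{A}=\sup_{\substack{w\in\calI\\ \|\nabla w\|_2^2\le f'(0)\|w\|_2^2}}\frac{\int_{\bbT^n}(u\cdot e)w^2\,dx}{\|w\|_2^2}.
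\end{equation}
For weak and for strong reactions one has
\begin{align}
&\lim_{f'(0)\to0}\,\lim_{A\to\infty}\frac{\cea}{2\sqrt{f'(0)}\,A}=\sup_{w\in\calI}\frac{\int_{\bbT^n}(u\cdot e)w\,dx}{\|\nabla w\|_2},\label{1.5}\\
&\lim_{f'(0)\to\infty}\,\lim_{A\to\infty}\frac{\cea}{A}=\sup_{w\in\calI}\frac{\int_{\bbT^n}(u\cdot e)w^2\,dx}{\|w\|_2^2}\le\max_{\bbT^n}\,u\cdot e.\label{1.6}
\end{align}
\end{theorem}

{\it Remarks.} 1. We know of two earlier proofs, the one in \cite{Z} and one by El Smaily and Kirsch \cite{EK}, who also allow general periodic domains. Like ours, they start from the formula \eqref{3.2} below, which expresses $\cea$ as an infimum over a parameter $\lambda$. Both pass to a limiting eigenvalue problem posed on $\calI$. One must then exchange the limit in $A$ with the infimum in $\lambda$, and identify the resulting inf-sup with \eqref{1.4}. In \cite{Z} the last step is done by varying $\lambda$ until the limiting eigenfunction has Dirichlet energy $f'(0)$. This requires a proof that the limiting eigenfunction is unique, and a separate argument when the value $f'(0)$ is never reached. In \cite{EK} there are also two cases, and in one of them maximizers obtained from the two sides of the optimal $\lambda$ are combined.
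\smallskip

2. We keep Zlato\v s's idea of tuning the Dirichlet energy, but apply it {\it before} letting $A\to\infty$, when uniqueness of the eigenfunction $\ffi$ is classical. We also add a penalty term, and choose $\lambda$ so that
\[
\|\nabla\ffi\|_2^2+A\lambda^2=f'(0).
\]
This equation always has a solution. It gives compactness of the eigenfunctions, it gives the constraint in \eqref{1.4}, and it forces $\lambda\to0$, which makes every weak limit a first integral. No limiting eigenvalue problem, strong $H^1$ convergence, convexity in $\lambda$, exchange of limits, or case distinction remains.
\smallskip

3. The other ingredients are not new. The lower bound in \eqref{1.4} is due to \cite{BHN-2}, and we prove it with the test function $w^2/\ffi$ that is also used in \cite{Z}. Weak compactness is used to produce first integrals as in \cite{BHN-2,Z}, and \eqref{1.5} is obtained by expanding around constants as in \cite{Z}.
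\smallskip

4. The same proof works when the diffusion and the reaction depend periodically on $x$ (Theorem \ref{T.3.2}).
\smallskip

The supremum in \eqref{1.5} also governs the spreading of a passive scalar, that is, of solutions of \eqref{1.1} with $f=0$ (see \cite{RZ} for the relation between the two problems in the plane). The {\it effective diffusivity} in the direction $e$ is $\dea\equiv1+\|\nabla\chi_{e,A}\|_2^2$, where $\chi_{e,A}$ has mean zero and solves
\begin{equation}\label{1.7}
-\Delta\chi_{e,A}+Au\cdot\nabla\chi_{e,A}=Au\cdot e\qquad\text{on $\bbT^n$}.
\end{equation}
For completeness we include the companion result \cite[Theorem 1.2]{Z}.

\begin{theorem}\label{T.1.2}
Assume \eqref{1.3} and let $|e|=1$. As $A\to\infty$, the functions $\chi_{e,A}/A$ converge in $H^1(\bbT^n)$ to some $w_0\in\calI$, and
\begin{equation}\label{1.8}
\lim_{A\to\infty}\frac{\dea}{A^2}=\sup_{w\in\calI}\bigg(\frac{\int_{\bbT^n}(u\cdot e)w\,dx}{\|\nabla w\|_2}\bigg)^2.
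\end{equation}
The supremum is attained at $w_0$.
\end{theorem}

{\it Remark.} Here we only shorten the argument of \cite{Z} by identifying $w_0$ in advance. The Hilbert space view of this problem is classical; see \cite{BGW,FP}.
\smallskip

Section \ref{S2} contains the proof of Theorem \ref{T.1.2}. Section \ref{S3}, which does not depend on it, contains the proof of Theorem \ref{T.1.1} and the extension to variable coefficients. From now on all integrals are over $\bbT^n$, and
\[
v\equiv u\cdot e,\qquad r\equiv f'(0)>0.
\]

\section{Effective Diffusivity Enhancement} \label{S2}

\begin{proof}[Proof of Theorem \ref{T.1.2}]
The mean-zero elements of $\calI$ form a Hilbert space $\calI_0$ with the norm $\|\nabla w\|_2$. Since $\int v=0$, the Riesz representation theorem gives a unique $w_0\in\calI_0$ such that
\begin{equation}\label{2.1}
\int\nabla w_0\cdot\nabla w=\int vw\qquad\text{for all $w\in\calI$}.
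\end{equation}
By the Cauchy--Schwarz inequality, the supremum in \eqref{1.8} equals $\|\nabla w_0\|_2^2$ and is attained at $w_0$.

Let $\psi_A\equiv\chi_{e,A}/A$. Testing \eqref{1.7} with $\psi_A$ and with $w\in\calI$, we get
\begin{equation}\label{2.2}
\|\nabla\psi_A\|_2^2=\int v\psi_A,\qquad\int\nabla\psi_A\cdot\nabla w=\int vw.
\end{equation}
The first identity and Poincar\'e's inequality bound $\psi_A$ in $H^1$, so $u\cdot\nabla\psi_A=(v+\Delta\psi_A)/A\to0$ in $H^{-1}$ as $A\to\infty$. Every weak limit point of $\psi_A$ therefore lies in $\calI_0$, and by the second identity and \eqref{2.1} it equals $w_0$. Thus $\psi_A\to w_0$ weakly in $H^1$, and
\[
\frac{\dea-1}{A^2}=\|\nabla\psi_A\|_2^2=\int v\psi_A\to\int vw_0=\|\nabla w_0\|_2^2.
\]
This proves \eqref{1.8} and shows that the convergence is strong.
\end{proof}

\section{KPP Front Speed-up} \label{S3}

We quote two standard facts, which are also the starting point of \cite{Z,EK}. First, for each $A>0$ and $\lambda\ge0$ exactly one pair $(\kappa,\ffi)\in\bbR\times H^1(\bbT^n)$ solves
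\begin{equation}\label{3.1}
\Delta\ffi-(Au+2\lambda e)\cdot\nabla\ffi+\lambda Av\ffi=\kappa\ffi,\qquad\ffi\ge0,\qquad\|\ffi\|_2=1,
\end{equation}
and this $\ffi$ is $C^2$ and strictly positive. This is the Krein--Rutman theorem, combined with elliptic regularity and the strong maximum principle (see \cite{BH,BHN-1}). Second, writing $\kappa=\kappa(\lambda;A)$, one has
\begin{equation}\label{3.2}
\cea=\inf_{\lambda>0}\frac{r+\lambda^2+\kappa(\lambda;A)}{\lambda}.
\end{equation}
This formula is proved in \cite{BHN-1}; see \cite[Proposition 2.1]{RZ} for the present sign conventions.

\begin{lemma}\label{L.3.1}
The solution of \eqref{3.1} satisfies
\begin{equation}\label{3.3}
|\kappa|\le\lambda A\|v\|_\infty\qquad\text{and}\qquad\kappa=\lambda A\int v\ffi^2-\|\nabla\ffi\|_2^2.
\end{equation}
For fixed $A$, the quantity $\|\nabla\ffi\|_2^2$ is continuous in $\lambda\in[0,\infty)$ and vanishes at $\lambda=0$.
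\end{lemma}

\begin{proof}
The field $Au+2\lambda e$ is divergence free, so integrating \eqref{3.1} against $1$ and against $\ffi$ gives \eqref{3.3}. At $\lambda=0$ the solution is $(0,1)$. If $\lambda_k\to\lambda$, then by \eqref{3.3} the corresponding pairs $(\kappa_k,\ffi_k)$ are bounded in $\bbR\times H^1$. Every weak limit point solves \eqref{3.1}, because $H^1$ embeds compactly in $L^2$, and so it equals $(\kappa,\ffi)$. Hence $\kappa_k\to\kappa$ and $\ffi_k\to\ffi$ in $L^2$, and \eqref{3.3} gives $\|\nabla\ffi_k\|_2^2\to\|\nabla\ffi\|_2^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T.1.1}]
Call $w\in\calI$ {\it admissible} if $\|w\|_2=1$ and $\|\nabla w\|_2^2\le r$. The right-hand side of \eqref{1.4} is the supremum $\gamma(r)$ of $\int vw^2$ over admissible $w$.
\smallskip

{\it Lower bound.} Let $A,\lambda>0$ and put $p\equiv\nabla\ln\ffi-\lambda e$. Division of \eqref{3.1} by $\ffi$ gives
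\[
\lambda^2+\kappa=\nabla\cdot p+|p|^2-A\nabla\cdot(u\ln\ffi)+\lambda Av.
\]
Multiply this by $w^2$, with $w$ admissible, and integrate by parts. This is legitimate since $w^2\in W^{1,1}$, while $p$ and $u\ln\ffi$ are $C^1$. The term with $u\ln\ffi$ drops out because $u\cdot\nabla w=0$, so
\[
\lambda^2+\kappa=\|wp-\nabla w\|_2^2-\|\nabla w\|_2^2+\lambda A\int vw^2\ge-r+\lambda A\int vw^2.
\]
By \eqref{3.2}, $\cea/A\ge\gamma(r)$ for every $A>0$.
\smallskip

{\it Upper bound.} By Lemma \ref{L.3.1}, the function $\lambda\mapsto\|\nabla\ffi\|_2^2+A\lambda^2$ is continuous, equals $0$ at $\lambda=0$, and is at least $r$ at $\lambda=\sqrt{r/A}$. So there is $\lambda_A\in(0,\sqrt{r/A}\,]$ for which the solution $(\kappa_A,\ffi_A)$ of \eqref{3.1} satisfies
\begin{equation}\label{3.4}
\|\nabla\ffi_A\|_2^2+A\lambda_A^2=r.
\end{equation}
Taking $\lambda=\lambda_A$ in \eqref{3.2} and using \eqref{3.3} and \eqref{3.4}, we obtain
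\begin{equation}\label{3.5}
\frac{\cea}{A}\le\int v\ffi_A^2+\Big(1+\frac1A\Big)\lambda_A.
\end{equation}
Now let $A\to\infty$. Then $\lambda_A\to0$, the $\ffi_A$ are bounded in $H^1$ by \eqref{3.4}, and $\kappa_A/A\to0$ by \eqref{3.3}. Therefore \eqref{3.1} gives
\begin{equation}\label{3.6}
u\cdot\nabla\ffi_A=\frac{\Delta\ffi_A-2\lambda_Ae\cdot\nabla\ffi_A}{A}+\Big(\lambda_Av-\frac{\kappa_A}{A}\Big)\ffi_A\to0\qquad\text{in $H^{-1}$}.
\end{equation}
Choose a sequence of amplitudes along which $\cea/A$ tends to its upper limit and $\ffi_A$ tends to some $w$, weakly in $H^1$ and strongly in $L^2$. Then $w\in\calI$ by \eqref{3.6}, $\|w\|_2=1$, and $\|\nabla w\|_2^2\le r$ by \eqref{3.4}. So $w$ is admissible, and \eqref{3.5} yields
\[
\limsup_{A\to\infty}\frac{\cea}{A}\le\int vw^2\le\gamma(r).
\]
This proves \eqref{1.4}, and shows that the supremum there is attained.
\smallskip

{\it The limits in $r$.} Each $w\in\calI$ with $\|w\|_2=1$ is admissible for all large $r$, and $\int vw^2\le\max v$. This gives \eqref{1.6}.

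Let $\sigma$ be the right-hand side of \eqref{1.5}. Since $\int v=0$, it is the supremum of $\int v\omega$ over mean-zero $\omega\in\calI$ with $\|\nabla\omega\|_2\le1$. For such $\omega$ we have $\|\omega\|_2\le1$ by Poincar\'e's inequality. Every admissible $w$ can be written as $m+\sqrt r\,\omega$, with such an $\omega$ and a constant $|m|\le1$, so
\[
\int vw^2=2m\sqrt r\int v\omega+r\int v\omega^2\le2\sigma\sqrt r+r\|v\|_\infty.
\]
Conversely, for every such $\omega$ we have $\|1+\sqrt r\,\omega\|_2^2=1+r\|\omega\|_2^2\ge1$. Hence $1+\sqrt r\,\omega$ is admissible after normalization, and $\gamma(r)\ge2\sqrt r\int v\omega+O(r)$ as $r\to0$. The two bounds give $\gamma(r)/(2\sqrt r)\to\sigma$, which is \eqref{1.5}.
\end{proof}

We end with the equation
\begin{equation}\label{3.7}
T_t+Au\cdot\nabla T=\nabla\cdot(a\nabla T)+f(x,T),
\end{equation}
also treated in \cite{Z,EK}. Here $a\in C^{2,\eps}(\bbT^n)$ is a symmetric positive definite matrix field, $f\in C^{1,\eps}(\bbT^n\times[0,1])$, and each $f(x,\cdot)$ satisfies \eqref{1.2} with the same $\eps$. Put
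\[
\zeta\equiv f_s(\cdot,0)>0,\qquad\zeta_0\equiv\int\zeta,\qquad E(w)\equiv\int\nabla w\cdot a\nabla w,\qquad Q(w)\equiv\int\zeta w^2-E(w).
\]
By \cite{BHN-1}, the minimal speed for \eqref{3.7} is $c_e^*(A,f)=\inf_{\lambda>0}\mu/\lambda$, where $(\mu,\ffi)$ is the unique solution, with $\ffi\ge0$ and $\|\ffi\|_2=1$, of
\begin{equation}\label{3.8}
\nabla\cdot(a\nabla\ffi)-(Au+2\lambda ae)\cdot\nabla\ffi+\big[\lambda Av+\zeta+\lambda^2e\cdot ae-\lambda\nabla\cdot(ae)\big]\ffi=\mu\ffi.
\end{equation}
Again $\ffi$ is $C^2$ and positive. (Smoothness of $a$ beyond $C^1$ is used only to quote these facts; \cite{Z} states them for $a\in C^2$.)

\begin{theorem}\label{T.3.2}
Let $a$ and $f$ be as above, assume \eqref{1.3}, and let $|e|=1$. Then
\[
\lim_{A\to\infty}\frac{c_e^*(A,f)}{A}=\sup_{w\in\calI,\ Q(w)\ge0}\frac{\int vw^2}{\|w\|_2^2},
\]
and
\[
\lim_{\alpha\to0}\lim_{A\to\infty}\frac{c_e^*(A,\alpha f)}{2\sqrt{\alpha\zeta_0}\,A}=\sup_{w\in\calI}\frac{\int vw}{\sqrt{E(w)}},\qquad
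\lim_{\alpha\to\infty}\lim_{A\to\infty}\frac{c_e^*(A,\alpha f)}{A}=\sup_{w\in\calI}\frac{\int vw^2}{\|w\|_2^2}.
\]
\end{theorem}

\begin{proof}
With $p$ as before, \eqref{3.8} reads $\mu=\nabla\cdot(ap)+p\cdot ap-A\nabla\cdot(u\ln\ffi)+\lambda Av+\zeta$. Integrating this against $w^2$, where $w\in\calI$ and $\|w\|_2=1$, and integrating \eqref{3.8} against $\ffi$, we find
\begin{equation}\label{3.9}
\lambda A\int vw^2+Q(w)\le\mu=\lambda A\int v\ffi^2+Q(\ffi)+\lambda^2\int(e\cdot ae)\ffi^2.
\end{equation}
The inequality gives the lower bound on $c_e^*(A,f)/A$, and with $w=1$ it gives $\mu\ge\zeta_0$. The equality then shows that $\mu+E(\ffi)\le C(1+\lambda A+\lambda^2)$, with $C$ independent of $\lambda$ and $A$. So $Q(\ffi)$ is continuous in $\lambda$, by the proof of Lemma \ref{L.3.1}. It equals $\mu>0$ at $\lambda=0$ and never exceeds $\|\zeta\|_\infty$. Hence there is $\lambda_A\in(0,\sqrt{\|\zeta\|_\infty/A}\,]$ whose eigenpair $(\mu_A,\ffi_A)$ satisfies $Q(\ffi_A)=A\lambda_A^2$, and \eqref{3.9} gives
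\[
\frac{c_e^*(A,f)}{A}\le\int v\ffi_A^2+o(1)\qquad\text{as $A\to\infty$}.
\]
Since $Q(\ffi_A)\ge0$, the $\ffi_A$ are bounded in $H^1$. Since $\lambda_A\to0$ and $\mu_A/A\to0$, equation \eqref{3.8} shows that $u\cdot\nabla\ffi_A\to0$ in $H^{-1}$. Every weak limit point $w$ thus lies in $\calI$ and has $\|w\|_2=1$ and $Q(w)\ge0$. The upper bound follows as before.

For the reaction $\alpha f$ the constraint is $E(w)\le\alpha\int\zeta w^2$. Each $w\in\calI$ satisfies it for large $\alpha$, which gives the last limit. Now let $\alpha\to0$. If $w$ satisfies the constraint and $\|w\|_2=1$, then $w$ is within $O(\sqrt\alpha)$ in $H^1$ of its mean $m\in[-1,1]$. Hence $E(w)\le\alpha\zeta_0+O(\alpha^{3/2})$ and $\int vw^2=2m\int vw+O(\alpha)$, which gives ``$\le$'' in the middle limit. For ``$\ge$'', take $w=1+\sqrt{\alpha\zeta_0}\,\omega$ with $\omega\in\calI$ and $E(\omega)<1$. This $w$ satisfies the constraint for small $\alpha$, and $\int vw^2/\|w\|_2^2=2\sqrt{\alpha\zeta_0}\int v\omega+O(\alpha)$.
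\end{proof}

\end{document}
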